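\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{{\smallsetminus}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Dehn filling and Heegaard splittings without minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer and Purcell gave explicit conditions on slope lengths under which
every genus $g$ Heegaard surface of a Dehn filling comes from the unfilled
hyperbolic $3$--manifold. We give a simpler proof of their theorem, which
uses no minimal surfaces and no min-max theory. The main step bounds the
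boundary length of a normal surface in the Epstein--Penner decomposition
by adding up angles.
\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface of a cusped hyperbolic $3$--manifold remains a Heegaard
surface after Dehn filling, but the filling may also have new ones. Moriah
and Rubinstein used negative curvature to control the new surfaces of
bounded genus \cite{MR}. The topological work of Rieck \cite{Rieck} and
Rieck--Sedgwick \cite{RS1, RS2} confines them to finitely many slopes and
finitely many lines of slopes. In 2012, Futer and Purcell located these
exceptions in terms of cusp geometry \cite{FP}. Our purpose is to give a
simpler proof of their result.

\begin{theorem}[Futer--Purcell]\label{thm:main}
Let $C_1, \ldots, C_k$ be disjoint horoball neighborhoods of some of the
cusps of an orientable, finite volume hyperbolic $3$--manifold $X$. Let
$M$ be obtained by filling along slopes $s_i$ on $\bdy C_i$, with core
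curves $\gamma_i$, and let $\Sigma \subset M$ be a Heegaard surface of
genus $g \geq 1$. Suppose that $\ell(s_i) > 2\pi(2g-1)$ for all $i$.
\begin{enumerate}
\item\label{i:core} Each $\gamma_i$, taken individually, is isotopic into
$\Sigma$.
\item\label{i:heegaard} If the shortest longitudes also satisfy
$\ell(\lambda_i) > 6(2g-3)$ for all $i$, then $\Sigma$ is isotopic in $M$
to a Heegaard surface of
$X \cong M \setminus (\gamma_1 \cup \ldots \cup \gamma_k)$.
\end{enumerate}
\end{theorem}

Here $\ell$ is Euclidean geodesic length on $\bdy C_i$, and $\lambda_i$ is
a shortest slope meeting $s_i$ once. The case $g=1$ is vacuous. For
$g \geq 2$, our proof needs only the weaker hypotheses
$\ell(s_i) > 6(2g-1)$ and $\ell(\lambda_i) > 6(g-1)$.

The proof in \cite{FP}, which is the only earlier one we know, equips $M$
with the explicit negatively curved metric of \cite{FKP}. It makes
incompressible surfaces minimal, and obtains sweepouts of small area from
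the min-max theorem announced by Pitts and Rubinstein. (That theorem is
assumed in \cite{FP}; see \cite{KLS} for a later proof in closed
manifolds.) It then extends an argument of Breslin \cite{Breslin}, using
the Rubinstein--Scharlemann graphic, to move first a cable of $\gamma_i$
and then $\gamma_i$ itself onto $\Sigma$.

We replace all of these steps by one estimate in the hyperbolic metric of
$X$. Choose horoball neighborhoods of the remaining cusps, small enough to
be disjoint from each other and from the $C_i$. Since the hypotheses are
strict inequalities, we may assume all closures are disjoint. From now on,
$X$ denotes the compact manifold left after removing the open
neighborhoods, and $M$ is compact as well. Surfaces are orientable and
properly embedded, and $\ell(\bdy S)$ is the sum of the slope lengths of
the components of $\bdy S$.

\begin{theorem}\label{thm:length}
Let $S \subset X$ be a connected surface whose boundary is a nonempty
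union of essential curves in $\bdy X$. Suppose that $S$ has a compressing
disk on each side, and that
\[ \ell(\bdy S) \: > \: 8\,|\chi(S)|. \]
Then there are disks $D$ and $E$ on opposite sides of $S$, each a
compressing or $\bdy$--compressing disk, such that $D \cap S$ and
$E \cap S$ are disjoint.
\end{theorem}

This is a counterpart of the bound $\ell(\bdy S) \leq 6|\chi(S)|$ of Agol
\cite{Agol} and Lackenby \cite{Lword} for essential surfaces. Our argument
has three parts.

First, in Section \ref{sec:normal}, we prove that
$\ell(\bdy S) \leq 8|\chi(S)|$ for normal surfaces in the Epstein--Penner
decomposition, compressible or not. Counting angles on normal surfaces is
familiar from \cite{Lword}. The new point is to slide the vertices along
the edges until each is balanced by its neighbors. The balancing condition
is modeled on Tutte's embedding theorem \cite{Tutte}; compare \cite{LWZ}.

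Second, in Section \ref{sec:sweep}, we deduce Theorem \ref{thm:length}
using Gabai's thin position \cite{Gabai}, applied to the edges as in
Thompson's work \cite{Thompson}. The closest earlier results are the
normalization theorems for triangulations in \cite{Bachman, BDS, RS1}. We
give a direct proof, because the endpoints of our edges must be free to
slide.

Third, in Sections \ref{sec:thin} and \ref{sec:proof}, we untelescope
$\Sigma$ and examine the pieces. Where \cite{FP} quotes Scharlemann and
Thompson \cite{ST}, we quote the version of their theorem relative to a
link \cite{HS, TT}, which is purely topological and involves no hypothesis
on slopes. Like \cite{FP}, we also use the Agol--Lackenby bound and the
uniqueness of amalgamation. The $2\pi$--Theorem serves only to exclude
splittings of genus at most one.

\section{A length estimate for normal surfaces}\label{sec:normal}

This section contains the hyperbolic geometry needed for Theorem
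\ref{thm:length}. Epstein and Penner \cite{EP} decompose the cusped
manifold into finitely many convex ideal polyhedra, dual to the Ford
domain of the chosen cusp neighborhoods. Thus for each polyhedron
$Q \subset \HH^3$, some point of $\HH^3$ is equidistant from the horoballs
at all vertices of $Q$. Whenever we put a vertex at $\infty$ in the upper
half-space, we scale so that its horosphere is at height $1$.

\begin{lemma}\label{lem:disk}
If $Q$ has a vertex at $\infty$, then its other vertices lie in an open
Euclidean disk of radius $1$. In particular, their convex hull lies below
height $1$.
\end{lemma}

\begin{proof}
Let $(c,\eta) \in \mathbb{C} \times (0,\infty)$ be the equidistant point.
The horoball at a vertex $x \neq \infty$ has Euclidean diameter
$\Delta \leq 1$. Equating distances gives
\[ \log \frac{|x-c|^2 + \eta^2}{\Delta \eta} = \log \frac{1}{\eta}, \]
so $|x-c|^2 + \eta^2 = \Delta \leq 1$.
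\end{proof}

Hence the polyhedra incident to $\infty$ tile its horoball by vertical
prisms, and $X$ is a union of truncated polyhedra. By \emph{edges} and
\emph{faces} we mean the truncated ideal edges and faces. Let $\Gamma$ be
the union of the edges, which are disjoint properly embedded arcs, and let
$\Phi$ be the union of the faces. The sides of a face alternate between
edges and \emph{boundary sides}, which lie in $\bdy X$.

\begin{define}
An arc in a face is \emph{normal} if it joins two distinct, non-adjacent
sides. A surface transverse to the decomposition is \emph{normal} if it
meets the faces in normal arcs and the polyhedra in disks. No further
condition is placed on these disks.
\end{define}

\begin{theorem}\label{thm:normal}
Let $S$ be a normal surface without closed components, whose boundary
curves are essential in $\bdy X$. Then $\ell(\bdy S) \leq -8\chi(S)$.
\end{theorem}

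Call the points of $S \cap \Gamma$ \emph{crossings}. A \emph{placement}
assigns to each crossing a point on the complete geodesic containing its
edge; the order of the crossings need not be respected. A placement
straightens each normal arc to a geodesic in its ideal face: an endpoint
at a crossing goes to the assigned point, and an endpoint on a boundary
side goes to the corresponding ideal vertex. The boundary of each disk of
$S$ becomes a closed geodesic polygon in $\HH^3$. It has a finite corner
at each crossing, and an ideal corner for each of its arcs in $\bdy X$.

\begin{lemma}\label{lem:balance}
For $S$ as in Theorem \ref{thm:normal}, there is a placement in which the
angles of the polygons around each crossing add up to at least $2\pi$.
\end{lemma}

\begin{proof}
Let $z$ be a crossing on an edge $e$, and put an end $w$ of $e$ at
$\infty$. The faces around $e$ leave it in horizontal unit directions
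$\nu_1, \ldots, \nu_m$. All dihedral angles are less than $\pi$, so we may
fix numbers $a_i > 0$, the same for both ends of $e$, with
$\sum a_i \nu_i = 0$.

Given a placement, the straightened arc from $z$ in the $i$-th face ends
at a \emph{neighbor} $z_i$. Let $k_i \geq 0$ be its height and $d_i$ its
horizontal distance from $e$. By normality and Lemma \ref{lem:disk},
$0 < d_i \leq 2$. The geodesic to $z_i$ from the point of $e$ at height
$h$ has initial direction
\[ u_i = (\nu_i, \cot \phi_i), \qquad
   \cot \phi_i = \frac{d_i^2 + k_i^2 - h^2}{2 d_i h}, \]
where $\phi_i$ is its angle with $e$. Therefore $\sum a_i u_i = 0$ at
exactly one point of the complete geodesic, given by
\begin{equation}\label{eq:balance}
h^2 = \sum_i p_i \,(d_i^2 + k_i^2), \qquad
p_i = \frac{a_i/d_i}{\sum_j a_j/d_j}.
\end{equation}
This point is characterized by $\sum a_i \cot \phi_i = 0$, so it does not
depend on $w$. Moving every crossing to its point defines a continuous map
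$T$ from placements to placements.

At a fixed point of $T$, the directions $u_i$ at each crossing lie in no
open hemisphere. The closed spherical polygon through them then has length
at least $2\pi$, and this length is the angle sum in the lemma. By
Brouwer's theorem, it remains to find a $T$--invariant product of compact
intervals.

Write $h(z,w)$ for the height of $z$ when $w = \infty$. Call a neighbor
\emph{high} if it is a crossing on a vertical edge, and \emph{low}
otherwise. Low neighbors have $k_i \leq 1$ by Lemma \ref{lem:disk}. Let
$n(z,w) \geq 1$ be the least number of steps, from neighbor to neighbor,
needed to reach a low one. It is finite, because some path of normal arcs
leads from $z$ to $\bdy S$.

The number $a_i/d_i$ is independent of the placement for a high neighbor,
and is at least $a_i/2$ for a low one. So there is $\eps \in (0,1)$,
independent of the placement and of $(z,w)$, with the following property.
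If there are low neighbors, their weights $p_i$ total at least $\eps$; if
there are none, every $p_i \geq \eps$. Consider the placements satisfying
\[ h(z,w)^2 \: \leq \: R \left(1 - (\eps/2)^{n(z,w)} \right)
   \qquad \text{for all } (z,w). \]
For large $R$, these form a product of nonempty compact intervals. In
\eqref{eq:balance}, every term $d_i^2 + k_i^2$ is then at most $5+R$.
Moreover, with $n = n(z,w)$, terms of total weight at least $\eps$ are at
most $5 + R(1 - (\eps/2)^{n-1})$. So after applying $T$,
\[ h(z,w)^2 \: \leq \: 5 + R - 2R(\eps/2)^n
   \: \leq \: R\left(1 - (\eps/2)^n\right), \]
provided that $R(\eps/2)^n \geq 5$ for the finitely many $n$ that occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Suppose $S$ has $V$ crossings, $A$ normal arcs and $P$ disks. The vertices
and arcs in $\bdy S$ cancel, so $\chi(S) = V - A + P$. Use the placement
of Lemma \ref{lem:balance}. The $P$ polygons have $2A$ corners in all.

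Put an ideal corner at $\infty$. By normality and Lemma \ref{lem:disk},
its two sides rise vertically from below height $1$, at a distance
$\sigma \leq 2$ from each other. Cut them off at height $1$, and join the
cut points by a geodesic. This replaces the ideal corner by exterior
angles totaling
\[ \pi - 2\arctan(\sigma/2) \: \leq \: \pi - \frac{\pi}{4}\,\sigma, \]
where the inequality holds by concavity on $[0,2]$. The horizontal
segments between the cut points fit together into curves on $\bdy X$
homotopic to $\bdy S$. Hence $\sum \sigma \geq \ell(\bdy S)$.

The exterior angles of a compact closed polygon in $\HH^3$ total at least
$2\pi$, as one sees by coning it to a vertex and adding the angles of the
triangles. Summing over all the truncated polygons gives
\[ 2\pi P \: \leq \: 2\pi A - 2\pi V - \frac{\pi}{4}\, \ell(\bdy S),\]
which is the required inequality.
\end{proof}

\section{Sweepouts and disjoint disks}\label{sec:sweep}

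In this section we prove Theorem \ref{thm:length}, and $S$ is a surface
satisfying its hypotheses. We call the two sides of $S$ upper and lower.

\begin{define}
Let $S$ be transverse to the decomposition. If a component $\alpha$ of its
intersection with a face is not a normal arc, then $\alpha$ cuts off a
disk $D$ that contains no entire side of the face. We call $D$
\begin{itemize}
\item an \emph{edge cap} if $\alpha$ meets $\Gamma$, and the segment
$D \cap \Gamma$ meets $S$ only in $\bdy \alpha$;
\item an \emph{essential cap} if $\alpha$ misses $\Gamma$, and is the only
component of $S \cap D$ that is essential in $S$.
\end{itemize}
The curve $\alpha$ is the \emph{rim} of the cap. A cap is \emph{upper} or
\emph{lower} according to the side of $S$ on which it leaves its rim.
\end{define}

The rim of an essential cap is also the intersection of $S$ with a
compressing or $\bdy$--compressing disk on the same side. Indeed, the
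other curves of $S \cap D$ can be removed by the usual disk exchanges,
working from those innermost in $S$.

\begin{lemma}\label{lem:cap}
Every transverse surface isotopic to $S$ has a cap.
\end{lemma}

\begin{proof}
Suppose there is none. Considering innermost curves in the faces, we see
that no non-normal arc meets $\Gamma$, and that all other non-normal
curves are inessential in the surface. Surger along these, innermost in
the face first, discarding the sphere or disk that splits off each time.
This changes neither $\chi$ nor the boundary slopes, since $\bdy X$ is
incompressible. Next compress inside the polyhedra, discarding closed
components, until all pieces are disks. This fixes the boundary and does
not decrease $\chi$. The result contradicts Theorem \ref{thm:normal}.
\end{proof}

\begin{define}\label{def:sweep}
A \emph{sweepout} is an embedded product $S \times [0,1] \subset X$, with
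levels $S_t$ isotopic to $S$, such that $S_0$ has a lower essential cap
$D_0$ and $S_1$ has an upper essential cap $D_1$. The levels must be
transverse to the decomposition except at finitely many $t \in (0,1)$,
each with a single generic event of one of these types:
\begin{enumerate}[(i)]
\item $S_t$ contains a local extremum or an endpoint of $\Gamma$;
\item $S_t$ is tangent to a face or to a boundary side;
\item $S_t$ contains an entire edge, and is transverse to the adjacent
faces along it.
\end{enumerate}
The events of type (i) cut $[0,1]$ into intervals. The \emph{weight} of an
interval is $|S_t \cap \Gamma|$ for its transverse levels. The
\emph{complexity} of the sweepout is the pair consisting of the largest
weight and the number of intervals attaining it, ordered
lexicographically.
\end{define}

To produce a sweepout, we only need to position $\Gamma$, and not the
faces. More precisely, suppose that $\Gamma$ is generic with respect to a
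product, apart from edges lying in levels. Suppose that $D_0$ and $D_1$
are disjoint or nested disks in $X \setminus \Gamma$, which have the
required properties except that they need not lie in faces. An ambient
isotopy supported away from $\Gamma$ shrinks these disks and carries them
into faces. Rotating the product about each level edge makes its level
transverse to the adjacent faces; there is no obstruction because the edge
is an arc. A small perturbation fixing $\Gamma$ then gives a sweepout, and
the weights have not changed. In particular, sweepouts exist: thicken $S$,
and use a compressing disk on each side, shrunk so as to miss $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:length}]
Take a sweepout of least complexity, and an interval $(a,b)$ of largest
weight.

\begin{claim}
There is $t \in (a,b)$, not of type {\rm (iii)}, such that for all small
$\eps > 0$ the level $S_{t-\eps}$ has a lower cap $D$ and the level
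$S_{t+\eps}$ has an upper cap $E$.
\end{claim}

\begin{proof}[Proof of claim]
Levels just above $a$ have a lower cap. If $a=0$, it comes from $D_0$.
Otherwise the weight increases at $a$, so $S_a$ contains a minimum of an
edge, or an endpoint from which an edge rises. The dihedral angles are
less than $\pi$, so some adjacent face also has a local minimum there, and
this gives a small lower edge cap. Likewise, levels just below $b$ have an
upper cap.

Caps persist between consecutive events of type (ii) in $(a,b)$, because
an event of type (iii) only deletes and creates normal arcs parallel to
the level edge. Every transverse level has a cap by Lemma \ref{lem:cap},
so the claim follows.
\end{proof}

Let $\alpha$ and $\beta$ be the rims of $D$ and $E$. For small $\eps$, we
may choose the vertical lines in the slab $S \times [t-2\eps, t+2\eps]$ so
that $\Gamma$ and $\bdy X$ are vertical, and
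\begin{equation}\label{eq:once}
\text{each vertical line not in $\Gamma$ meets $\Phi$ at most once.}
\end{equation}
To see this, note that near the tangency in $S_t$, if there is one, the
face is a graph over part of $S_t$. Elsewhere in the slab $\Phi$ is a
product. Keeping $\Gamma$ fixed, let each face lean slightly to one side
of the vertical, chosen to agree with that graph. The vertical lines are
then transverse to the faces, and \eqref{eq:once} holds once $\eps$ is
small.

By \eqref{eq:once}, the projections of $\alpha$ and $\beta$ to $S_t$ meet
only in points of $\Gamma$. If both caps are essential, the projections
are disjoint and the theorem is proved. In the other cases we reach a
contradiction by isotoping $\Gamma$, with the product and its essential
caps held fixed.

Suppose that just one cap, say $E$, is an edge cap. Isotope the segment
$E \cap \Gamma$ across $E$ onto $\beta$, and slide $\beta$ vertically down
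to level $t - 2\eps$. Discard the part of the product below $S_{t-\eps}$,
and let $D$ replace $D_0$. The old segment $E \cap \Gamma$ met every level
in $[t+\eps, b)$, since $(a,b)$ has no event of type (i). So the weight
has dropped on all that remains of $(a,b)$.

Suppose that both are edge caps. Then $D \cap \Gamma$ and $E \cap \Gamma$
are different components of
$\Gamma \setminus (S \times (t-\eps,t+\eps))$, so $D$ and $E$ are not
nested and hence are disjoint. Isotope these segments onto $\alpha$ and
$\beta$. As above, this lowers the weight on $(a,t-\eps)$ and on
$(t+\eps,b)$. If the projected rims are disjoint, slide $\alpha$ up to
level $t+\eps$ and $\beta$ down to level $t-\eps$, and perturb each to
have a single extremum or endpoint as its only event. If they meet, slide
both into $S_t$, where they form an arc, since $\Gamma$ has no closed
component. Leave this arc level if it is an entire edge, and otherwise
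tilt it so that $\Gamma$ is monotone there. In each case the weight has
dropped on all of $(a,b)$.

At levels outside $(a,b)$, these moves only delete parts of $\Gamma$. The
new graph also misses the essential caps at the two ends. Indeed, the rim
of an edge cap misses them, because it meets $\Gamma$ and does not cross
their rims; by \eqref{eq:once}, so do its vertical translates. An ambient
isotopy now returns the new graph to $\Gamma$, carrying the product and
these disks with it. The observation after Definition \ref{def:sweep}
gives a sweepout of smaller complexity, a contradiction.
\end{proof}

\section{Generalized splittings relative to the cores}\label{sec:thin}

This section recalls known facts about untelescoping in the presence of the
link $L = \gamma_1 \cup \ldots \cup \gamma_k \subset M$, whose exterior is
$X$.

\begin{define}
A \emph{compression body in $(M,L)$} is built from products
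$F \times [0,1]$ meeting $L$ in vertical arcs, and balls meeting $L$ in at
most one unknotted arc. One attaches $1$--handles away from the negative
boundary $\bigcup F \times \{0\}$, each of which misses $L$ or meets it in
its core. A \emph{generalized splitting} of $(M,L)$ is a decomposition
into such bodies. They are glued along positive boundaries, called
\emph{thick surfaces}, and components of negative boundaries, called
\emph{thin surfaces}. These surfaces carry coherent transverse
orientations with no directed cycle. In \cite{TT}, this is called an
oriented multiple v.p.-bridge surface.
\end{define}

If the negative boundary of a compression body misses $L$, then $L$ meets
the body in boundary--parallel \emph{bridge arcs} and closed \emph{core
loops}. A core loop is isotopic into the positive boundary, and drilling
out core loops leaves a compression body.

Put $L$ in bridge position with respect to $\Sigma$, so that $\Sigma$ is a
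generalized splitting. The following is the Main Theorem of \cite{TT},
parts (1) and (3), for a link with hyperbolic exterior. It refines earlier
work of Hayashi and Shimokawa \cite{HS}.

\begin{theorem}[Taylor--Tomova]\label{thm:thin}
A finite sequence of thinning moves turns $\Sigma$ into a generalized
splitting $\mathcal{H}$ of $(M,L)$ with the following properties.
\begin{enumerate}
\item\label{i:thin} Each thin surface meets $X$ in an incompressible
surface that is neither a sphere nor boundary--parallel.
\item\label{i:thick} For each thick surface $H$, the surface $H \cap X$
has no pair of disjoint compressing disks on opposite sides in the
complement of the thin surfaces.
\end{enumerate}
\end{theorem}

The thinning moves only isotope, compress or delete surfaces, so every
surface in $\mathcal H$ has genus at most $g$. We return from $\mathcal H$
to $\Sigma$ by amalgamation, as in \cite{FP}.

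\begin{lemma}\label{lem:amalgam}
A knot that is isotopic into a thick surface of $\mathcal H$ is isotopic
into $\Sigma$. If every $\gamma_i$ is a core loop of $\mathcal H$, then
$\Sigma$ is isotopic in $M$ to a Heegaard surface of $X$.
\end{lemma}

\begin{proof}
Forgetting $L$, a generalized splitting gives a handle structure on $M$.
Attaching the handles in order of index gives a Heegaard surface, the
\emph{amalgamation}, which is unique up to isotopy
\cite[Proposition 3.1]{Lalg}. With $L$ forgotten, the moves of
\cite[Sections 4 and 5]{TT} act as follows. Unperturbing and undoing a
removable arc are isotopies. Untelescoping reorders handles, and
consolidation deletes a product region, so neither changes the
amalgamation. A generalized destabilization undoes a stabilization, or a
boundary stabilization along a torus of $\bdy M$. These last two
operations are amalgamations with a standard splitting of a ball or a
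collar, so they may be postponed to the end. Thus $\Sigma$ is obtained
from $\mathcal H$ by amalgamating, and then stabilizing and boundary
stabilizing.

Up to isotopy, each of these operations alters a given thick surface only
in finitely many small disks, where tubes are attached. The disks can be
chosen to miss a given curve, which proves the first assertion. If $L$
consists of core loops, then $\mathcal H$ is a generalized Heegaard
splitting of $X$. All the operations can then be performed in $X$, which
proves the second.
\end{proof}

\section{Completing the proof}\label{sec:proof}

We now derive Theorem \ref{thm:main}. The last ingredient is
\cite[Theorem 5.1]{Agol} and \cite[Lemma 3.3]{Lword}. In the form below,
$\bdy$--incompressibility is automatic, because $X$ is irreducible and
$\bdy X$ consists of tori.

\begin{theorem}[Agol, Lackenby]\label{thm:six}
Let $R \subset X$ be an incompressible surface whose components have
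negative Euler characteristic. Then $\ell(\bdy R) \leq 6|\chi(R)|$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All $\ell(s_i)$ exceed $2\pi$, so by the $2\pi$--Theorem \cite{BH} the
interior of $M$ has a complete, finite volume metric of negative
curvature. Hence $M$ has no Heegaard surface of genus at most $1$, and
$g \geq 2$.

Call a curve of slope $s_i$ a \emph{meridian}. If $R$ is as in Theorem
\ref{thm:six}, and $m \geq 1$ of its boundary curves are meridians, then
\begin{equation}\label{eq:big}
|\chi(R)| \: > \: m(2g-1) \: \geq \: 2g-2+m.
\end{equation}

Let $\mathcal H$ be given by Theorem \ref{thm:thin}. Since $X$ has no
essential disks, annuli or tori, each thin surface meets $X$ in a surface
of negative Euler characteristic. By \eqref{eq:big}, the thin surfaces
miss $L$, and so they have genus at least $2$. Every thick surface has
genus at least $2$ as well, since it either is a Heegaard surface of $M$
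or shares a compression body with a thin surface.

\begin{claim}\label{claim:thick}
If a thick surface $H$ meets $L$, then it meets only one core $\gamma_i$.
This core is isotopic into $H$, and $\ell(\lambda_i) \leq 6(g-1)$.
\end{claim}

\begin{proof}[Proof of claim]
Let $S = H \cap X$ and $b = |H \cap L|$. Then $b \geq 2$ and
$4 \leq |\chi(S)| \leq 2g-2+b$. The thin surfaces are closed and
incompressible in $X$, so all disks below may be taken to miss them. Disks
on opposite sides of $S$ can then meet only in $S$.

We first observe that a $\bdy$--compressing disk $D$ for $S$ yields a
compressing disk $D^*$ on the same side, whose boundary lies in a small
neighborhood of $(D \cap S) \cup \bdy S$. The arc $D \cap \bdy X$ lies in
an annulus $A$ of $\bdy X \setminus \bdy S$. If it cuts off a disk from
$A$, add that disk to $D$ and push off $\bdy X$. If it spans $A$, take the
frontier of a neighborhood of $D \cup A$, whose boundary is essential
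because $S$ is not an annulus.

Applying this to bridge disks shows that $S$ compresses on both sides.
Since $g, b \geq 2$,
\[ \ell(\bdy S) \: > \: 6(2g-1)\,b \: \geq \: 8gb \: \geq \: 8(2g-2+b). \]
So Theorem \ref{thm:length} gives disjoint disks $D$ and $E$ on opposite
sides of $S$. If $E$ were a compressing disk, it would miss a compressing
disk $D$ or $D^*$, contrary to Theorem \ref{thm:thin}\eqref{i:thick}. By
symmetry, both are $\bdy$--compressing disks.

Let $R$ be the result of $\bdy$--compressing $S$ along both disks, so that
$\chi(R) = \chi(S) + 2 < 0$. This surface is incompressible, by a standard
argument (compare \cite{BSS}). A compressing disk for $R$ can be isotoped
off the neighborhoods of $D$ and $E$. It then becomes a compressing disk
for $S$ whose boundary misses both $\bdy D^*$ and $\bdy E^*$, which again
contradicts Theorem \ref{thm:thin}\eqref{i:thick}.

The curves $\bdy R$ arise from $\bdy S$ by band moves along the arcs
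$D \cap \bdy X$ and $E \cap \bdy X$. Suppose that each torus meeting $S$
contains an annulus of $\bdy X \setminus \bdy S$ spanned by neither arc.
Then all essential curves of $\bdy R$ are meridians. A component of $R$
with negative Euler characteristic has genus at most $g$ and nonempty
boundary, and by incompressibility its boundary curves are essential. This
contradicts \eqref{eq:big}.

Therefore some $\gamma_i$ meets $H$ exactly twice, and the two arcs span
the two annuli on its torus. The disks $D$ and $E$ extend to bridge disks
that meet only in $H \cap \gamma_i$, and these isotope $\gamma_i$ into
$H$. The boundary of $R$ consists of two longitudes for $s_i$, together
with $m = b-2$ meridians on other tori, and $|\chi(R)| \leq 2g-2+m$.

Every component of $R$ contains one of the longitudes, so none is a disk.
An annulus component would be boundary--parallel, hence would contain both
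longitudes and be all of $R$, whereas $\chi(R) < 0$. So Theorem
\ref{thm:six} applies to $R$. Now \eqref{eq:big} forces $m=0$, and
\[ 2\,\ell(\lambda_i) \: \leq \: \ell(\bdy R) \: \leq \: 6(2g-2). \qedhere \]
\end{proof}

Each $\gamma_i$ either is a core loop or meets a thick surface. In both
cases it is isotopic into a thick surface, and Lemma \ref{lem:amalgam}
gives conclusion \eqref{i:core}. Under the additional hypothesis of
\eqref{i:heegaard}, we have $\ell(\lambda_i) > 6(2g-3) \geq 6(g-1)$ for
all $i$. By Claim \ref{claim:thick}, every $\gamma_i$ is then a core loop,
and Lemma \ref{lem:amalgam} gives conclusion \eqref{i:heegaard}.
\end{proof}

\end{document}
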